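\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\title{Dickson's lemma and SAGBI bases of permutation invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\sg}{\mathfrak{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\K[x]^{G}}
\newcommand{\id}{{\operatorname{id}}}

\begin{document}

\begin{abstract}
  Whatever the term order, the invariant ring of a permutation group
  has a finite SAGBI basis exactly when the group is generated by
  transpositions. We give a short, self-contained proof of this
  theorem of Kuroda, Reichstein, and Thi\'ery and Thomass\'e. Its only
  tool is Dickson's lemma: it needs no convex geometry, no topology,
  and no classification of term orders.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a subgroup of the symmetric group on $\{1,\dots,n\}$, and
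let $\K$ be a field, or any nonzero commutative ring. The group acts on
$\K[x]:=\K[x_1,\dots,x_n]$ by $g.x_i:=x_{g(i)}$, with invariant ring
$\I$. Fix an \emph{admissible term order} $<$, that is, a total order
on the monomials which is compatible with multiplication and has $1$
as its least element. The \emph{initial monomial} of a nonzero
polynomial is the largest monomial occurring in it.

A set of invariants is a \emph{SAGBI basis}~\cite{KM,RS} of $\I$ if
its initial monomials generate the same algebra as the initial
monomials of all invariants. The latter form the set
\begin{displaymath}
  M:=\{\,u \text{ a monomial} \;:\; u\geq g.u \text{ for all } g\in G\,\}.
\end{displaymath}
Indeed, the monomials of an invariant form a union of orbits, and each
$u\in M$ is the initial monomial of the sum of its orbit. The set $M$
is a multiplicative monoid, and it \emph{meets each orbit of monomials
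exactly once}. Since monomials are linearly independent, $\I$ has a
finite SAGBI basis precisely when the monoid $M$ is finitely generated.

G\"obel~\cite{Goebel} determined when this happens for the
lexicographic order, and conjectured that the answer is the same for
all orders. The conjecture was proved independently by
Kuroda~\cite{Kuroda}, by Reichstein~\cite{Reichstein}, and by Thi\'ery
and Thomass\'e~\cite{TT}. In the statement, a \emph{reflection} is a
transposition, and the trivial group counts as generated by
reflections.

\begin{thm}
  \label{thm.main}
  For every permutation group $G$ and every admissible term order,
  $\I$ has a finite SAGBI basis if and only if $G$ is generated by
  reflections.
\end{thm}

The papers~\cite{Kuroda,Reichstein} treat wider classes of invariant
rings. The shortest earlier proof that we know of is that
of~\cite{TT}; Pouzet and Thi\'ery~\cite{PT} adapted it to permutation
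groupoids. It has three stages. The classification of term orders by
real linear forms is used to extend $M$ to a real convex cone. A lemma
on lattice points in cones shows that this cone is closed if $M$ is
finitely generated. Finally, a connectedness argument along a segment
shows that the cone is not closed unless $G$ is generated by
reflections.

The proof given here replaces all three stages with one application of
Dickson's lemma, and never leaves the set of monomials. We keep one
idea from~\cite{TT}: if a single entry of a strictly decreasing
exponent vector is raised, then the only nontrivial permutation that
can fix the result is a transposition of this entry with an earlier
one. What is new, to our knowledge, is the way of finding such a vector
which is fixed by a nontrivial element of $G$.

Section~2 recalls Dickson's lemma, with its proof, and tries it on an
example. Section~3 proves theorem~\ref{thm.main}.

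\section{Finitely generated monoids}

We use Dickson's lemma~\cite{Dickson} in the following form.

\begin{lem}
  \label{lem.dickson}
  Let $N$ be a finitely generated monoid of monomials, and let
  $u_t,v_t\in N$ be indexed by an infinite set $T$ of positive
  integers. Then there are $s<t$ in $T$ such that $u_t/u_s\in N$ and
  $v_t/v_s\in N$.
\end{lem}
\begin{proof}
  Write each $u_t$ and each $v_t$ as a product of powers of $r$ fixed
  generators of $N$. This attaches $2r$ exponents to each $t$. An
  infinite sequence of nonnegative integers has an infinite
  non-decreasing subsequence: keep choosing a smallest term among
  those after the last one chosen. After $2r$ such extractions, all
  $2r$ exponents are non-decreasing in $t$, and any two remaining
  indices $s<t$ will do.
\end{proof}

For instance, take the alternating group $A_3$ and the lexicographic
order with $x_1>x_2>x_3$. All the monomials $u_t=x_1^{t+1}x_3^t$ are
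in $M$. No quotient $u_t/u_s=(x_1x_3)^{t-s}$ with $s<t$ is in $M$,
because its orbit contains the larger monomial $(x_1x_2)^{t-s}$. So
$M$ is not finitely generated. In the general case, we shall follow
two sequences at once.

\section{Finite SAGBI bases of permutation invariants}

Renumber the variables so that $x_1>\dots>x_n$. Then $x_1\cdots x_i$
is the largest product of $i$ distinct variables, so it is in $M$. A
monomial with non-increasing exponents is a product of such monomials,
so it is in $M$ too. In particular, if
\begin{displaymath}
  m:=x_1^{n-1}x_2^{n-2}\cdots x_{n-1},
\end{displaymath}
then $x_bm\in M$ for every $b$.

\begin{proof}[Proof of theorem~\ref{thm.main}]
  Suppose that $M$ is finitely generated, and let $b\in\{1,\dots,n\}$
  be an index which is not the least in its $G$-orbit. We show that
  \emph{$G$ contains a transposition $(a,b)$ with $a<b$.}

  For each $t\geq1$, we have $x_b^t\notin M$ by the choice of $b$,
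  while $x_b^tm^t\in M$. So there is a monomial $p_t=x_b^tm^{k_t}$
  with
  \begin{displaymath}
    p_t\notin M \qquad\text{and}\qquad p_tm\in M.
  \end{displaymath}
  Each $p_t$ is sent into $M$ by some element of $G\setminus\{\id\}$,
  and one element $g$ does this for infinitely many $t$. Apply
  lemma~\ref{lem.dickson} to $p_tm$ and $g.p_t$, for these $t$. It
  gives $s<t$ such that $q:=p_t/p_s$ and $g.q$ are both in $M$. Since
  $M$ meets each orbit only once, $g.q=q$.

  Now $q=x_b^{t-s}m^k$ for some integer $k$. The exponent of $x_1$ in
  $q$ shows that $k\geq0$, and $k\neq0$ because $x_b^{t-s}\notin M$.
  Thus the exponent vector of $q$ is a strictly decreasing vector
  whose $b$-th entry has been raised. Its entries are distinct, except
  that the $b$-th may equal one earlier entry, say the $a$-th. As
  $g\neq\id$ fixes $q$, we get $g=(a,b)$, as claimed.

  By induction on $b$, every index is therefore joined to the least
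  index of its orbit by a chain of transpositions in $G$.
  Transpositions which connect a set $S$ generate its symmetric group
  $\sg(S)$. Hence $G=\sg(S_1)\times\dots\times\sg(S_\ell)$, where
  $S_1,\dots,S_\ell$ are the orbits of $G$ on $\{1,\dots,n\}$, and $G$
  is generated by reflections.

  The converse is classical. A group generated by transpositions is
  the product of the symmetric groups on its orbits $S_j$. The
  exponents of any $u\in M$ are then non-increasing along each $S_j$,
  since otherwise a transposition in $G$ would increase $u$. So $u$ is
  a product of monomials of the form $x_{i_1}\cdots x_{i_d}$, where
  $i_1,\dots,i_d$ are the $d$ least elements of some $S_j$. These are
  the initial monomials of the elementary symmetric polynomials in the
  variables of each orbit, which thus form a finite SAGBI basis.
\end{proof}

\section{Conclusion}

The geometric proof looks for a point on the boundary of the cone
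spanned by the exponent vectors of $M$. For a general term order this
point may be irrational, which is why real cones and limits appear.
The argument above only asks for two neighbouring monomials $p_t$ and
$p_tm$, one outside $M$ and one inside. Finite generation then
supplies a monomial on the boundary, namely the quotient $p_t/p_s$,
together with a reflection in $G$ that fixes it.

\end{document}
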